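\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\prf}{\noindent\textit{Proof: }}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\smallskip}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ret}{RVM$_{\mathrm{ret}}$}

\title{Sharp Decay and Failure of Uniqueness for the Vlasov-Maxwell System without Incoming Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Vlasov-Maxwell system with retarded fields, for which the only datum is the particle density $\fin$ at time zero. We prove global existence and sharp decay when $\|\fin\|_{L^1}\|\fin\|_\infty^3$ is small, with no smallness condition on derivatives. Under a further logarithmic condition the solution is unique among all solutions with bounded field and a given bound on the momenta. We then show that existence and uniqueness cannot both hold for general data: there are smooth, compactly supported densities which give rise to two different global classical solutions, both free of incoming radiation.
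\end{abstract}

\section{Introduction and main results}

With charge, mass and speed of light equal to one, the relativistic Vlasov-Maxwell system (RVM) for one species of particles reads
\begin{gather}
\partial_tf+\widehat p\cdot\partial_xf+(E+\widehat p\wedge B)\cdot\partial_pf=0,\label{vl}\\
\partial_tE=\partial_x\wedge B-4\pi j,\quad\partial_tB=-\partial_x\wedge E,\quad\partial_x\cdot E=4\pi\rho,\quad\partial_x\cdot B=0.\label{mx}
\end{gather}
Here $f(t,x,p)\ge0$, $\widehat p=p/\sqrt{1+|p|^2}$, $\rho=\int f\,dp$ and $j=\int\widehat pf\,dp$. An isolated plasma receives no energy from past null infinity, that is
\begin{equation}\label{nirc}
\lim_{r\to\infty}\int_{v_1}^{v_2}dv\int_{|x|=r}(E\wedge B)(v-r,x)\cdot\frac x{|x|}\,dS=0\quad\text{for all }v_1,v_2.
\end{equation}
Calogero \cite{C1} constructed such solutions by replacing (\ref{mx}) with
\begin{equation}\label{ret}
(E,B)(t,x)=\int\frac{dy}{|x-y|}\big(-\partial_x\rho-\partial_tj,\ \partial_x\wedge j\big)(t-|x-y|,y).
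\end{equation}
The system (\ref{vl}), (\ref{ret}) is denoted by \ret. Only $f(0)=\fin$ is prescribed. Since the field depends on the whole past, this is not an evolution problem.

We write $F=(E,B)$, $|F|=|E|+|B|$, $D$ for a first derivative in $(t,x)$, and
\[
T=1+|t|,\qquad U=1+|t-|x||,\qquad\Lambda=1+|t|+|x|.
\]
The main theorem of \cite{C1} concerns data with support in a fixed ball and small $C^2$ norm $\Delta$. It gives a global solution with $|F|\le C\Delta\Lambda^{-1}U^{-1}$ and $|DF|\le C\Delta\Lambda^{-1}U^{-7/4}$, and proves uniqueness among solutions with a small decaying field. Our first result has weaker hypotheses and stronger conclusions. By a \textit{$\beta$-solution} we mean a global $C^1$ solution such that $F$ is bounded and $|p|\le\beta$ on the support of $f$.

\begin{Theorem}\label{T1}
Let $R\ge1$, $\beta\ge R+1$, and let $\fin\ge0$ be a nonzero $C^1$ function supported in $\{|x|\le R,\ |p|\le R\}$. Define
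\[
\Delta_0=\|\fin\|_{L^1}^{1/4}\|\fin\|_\infty^{3/4},\qquad\Delta_1=\|\fin\|_\infty+\|\nabla\fin\|_\infty.
\]
There are $\varepsilon,C>0$, depending only on $R$ and $\beta$, such that the following holds.

(a) If $\Delta_0\le\varepsilon$, then \ret\ has a $\beta$-solution with $f(0)=\fin$ and
\begin{align}
|F(t,x)|&\le C\Delta_0\big(\Lambda^{-2}+\Delta_0\Lambda^{-1}U^{-2}\big),\label{e1}\\
|DF(t,x)|&\le C_*\Delta_1\big(\Lambda^{-3}+\Lambda^{-1}U^{-3}\big),\label{e2}
\end{align}
where $C_*$ depends on $R$, $\beta$ and an upper bound for $\Delta_1$. Every $\beta$-solution with this datum satisfies (\ref{e1}), and hence (\ref{nirc}).

(b) If in addition $\mu:=\|\fin\|_\infty\log(2+\Delta_1/\|\fin\|_\infty)\le\varepsilon$, then this is the only $\beta$-solution of \ret\ with $f(0)=\fin$. It is also the only $\beta$-solution of RVM with $f(0)=\fin$ and $\|F(t)\|_\infty=o(1/|t|)$ as $t\to-\infty$.
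\end{Theorem}

In (a) both $\|\fin\|_\infty$ and $\|\nabla\fin\|_\infty$ may be arbitrarily large. In (b) the gradient may be exponentially large in $1/\|\fin\|_\infty$. The terms $\Lambda^{-2}$ and $\Lambda^{-3}$ are optimal. Indeed the flux of $E$ through large spheres is $4\pi\|\fin\|_{L^1}$, and $\partial_x\cdot E=4\pi\rho$ cannot be uniformly $o(T^{-3})$. Theorem \ref{T1} contains the theorem of \cite{C1}, because the field bound assumed there for uniqueness forces $|p|\le R+1$.

One would like to drop the smallness hypothesis altogether. This is now possible for the Cauchy problem of RVM \cite{OA}. For \ret\ the corresponding statement is false.

\begin{Theorem}\label{T2}
Let $\delta>0$ and $1\le s<3/2$. There is $0\le\fin\in C_0^\infty$, supported in $\{|x|\le1,\ |p|\le1\}$ and with $\|\fin\|_{L^s}\le\delta$, for which \ret\ has two different $1$-solutions with $f(0)=\fin$. Both satisfy (\ref{e1}) and (\ref{e2}) with suitable constants, and hence (\ref{nirc}).
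\end{Theorem}

Thus the state of the particles at one time does not determine an isolated plasma, even if its charge is arbitrarily small. We do not know whether every large datum has at least one solution.

Section \ref{S2} collects estimates for a density moving in a given field. Decay and uniqueness are proved in section \ref{S3}, existence in section \ref{S4} and theorem \ref{T2} in section \ref{S5}. Two computations are left to the appendix.

We end with the related literature. As far as we know, the existence theory of \ret\ has remained that of \cite{C1}; its solutions are studied further in \cite{Ba,BKRR,C2}. For point charges, the question whether instantaneous data determine a retarded solution goes back to Driver \cite{Dr}; see also \cite{Ed}. For the Cauchy problem, small data were first treated in \cite{GS2}, on the basis of the representation formulae of \cite{GS1}. Wei and Yang \cite{WY} removed the smallness of derivatives and the compact support. Scattering is described in \cite{Bi1,Bi2,PB}, from which we borrow the use of the limiting velocity distribution. The square root in lemma \ref{Llip} is a known device for second order equations, used for instance in \cite{CMMP}. The displacement behind theorem \ref{T2} belongs to the circle of memory effects in physics \cite{BG,Da,GL}. We are not aware that it has been used to disprove uniqueness.

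\section{Preliminary results}\label{S2}

In sections \ref{S2}--\ref{S4} the constant $C$ depends only on $R$ and $\beta$, and $\approx$ denotes comparability up to such constants. Put $a=\beta/\sqrt{1+\beta^2}$. A \textit{curve} is a Lipschitz map $X:\R\to\R^3$ with $|\dot X|\le a$.

We call $(f,F)$ a \textit{pair} if $F$ is bounded and locally Lipschitz, $f\ge0$ is a locally Lipschitz solution of (\ref{vl}), $|p|\le\beta$ on the support of $f$, and $|x|\le R$ on the support of $f(0)$. No field equation is imposed. Let $M$ be an upper bound for $f$, let $Q=\|f(t)\|_{L^1}\le CM$ and $\Delta_0=Q^{1/4}M^{3/4}$. The characteristics $X(t,z)$ in the support of $f$ are indexed by labels $z$, which carry the charge measure $m$. Their velocities $V=\dot X$ satisfy
\[
\dot V=\cA(V)F(t,X),\qquad\cA(v)F=\sqrt{1-|v|^2}\,\big(E+v\wedge B-(v\cdot E)v\big),\qquad|\cA(v)F|\le|F|.
\]

Given $(t,x)$ and $z$, define the retarded time $\tau$ by $t-\tau=r=|x-X(\tau)|$, and set
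\[
n=\frac{x-X(\tau)}r,\qquad W=V(\tau),\qquad y=r(n-W),\qquad d=|x-X(t)|.
\]
Then $r\approx|y|\approx d$. The \textit{retarded field of the pair} is $\Phi=\Phi_1+\Phi_2$, where
\begin{align}
\Phi_1&=\int\cC(y,W)\,dm,&\cC&=(e,W\wedge e),& e&=\frac{(1-|W|^2)\,y}{\big((1-|W|^2)|y|^2+(W\cdot y)^2\big)^{3/2}},\label{P1}\\
\Phi_2&=\int(e',n\wedge e')\,dm,& e'&=\frac{\partial_Wh(n,W)\dot V(\tau)}{r(1-n\cdot W)},& h&=\frac{n\wedge(n\wedge W)}{1-n\cdot W}.\label{P2}
\end{align}
These are the Li\'enard-Wiechert velocity and acceleration fields \cite[ch.~14]{J}. In the variables $\xi=rn$ and $p$ one has $dm=(1-n\cdot\widehat p)f(t-|\xi|,x-\xi,p)\,d\xi\,dp$. So (\ref{P1}), (\ref{P2}) is the representation formula of \cite{GS1} and \cite[lemma 2]{C1}: for $C^1$ pairs, $\Phi$ equals the right hand side of (\ref{ret}). With $I_s(t,x)=\int d^{-s}dm$ we have
\begin{equation}\label{basic}
|\Phi_1|\le CI_2,\qquad|\Phi_2|\le CI_1\sup_z|\dot V(\tau)|.
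\end{equation}

We record three elementary facts. First, $|t-|x|-\tau|\le|X(\tau)|\le R+a|\tau|$. Hence
\begin{equation}\label{tau}
R+|\tau|\approx R+|t-|x||,
\end{equation}
with constants depending only on $\beta$. In the region $\cI=\{|x|\le3R+(1+a)|t|/2\}$ we have $U\approx T\approx\Lambda$. Outside $\cI$ we have $d\approx\Lambda$ and $r\ge1$.

Second, if $x$ moves on a curve with velocity $v$, then $d\tau/dt=(1-n\cdot v)/(1-n\cdot W)\approx1$. Therefore
\begin{equation}\label{total}
\cA(v)(e',n\wedge e')=\frac1r\,\partial_W\Psi(n,v,W)\frac{dW}{dt},\qquad\Psi=\frac{\cA(v)(h,n\wedge h)}{1-n\cdot v}.
\end{equation}

Third, $\cC$ is odd and homogeneous of degree $-2$ in $y$. Like every smooth function of this degree, it satisfies
\begin{equation}\label{H}
|\cC(y,W)-\cC(\tilde y,\tilde W)|\le C\big(|y-\tilde y|+|y||W-\tilde W|\big)^{1/4}\big(|y|^{-9/4}+|\tilde y|^{-9/4}\big).
\end{equation}

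\begin{Definition}
A continuous field $F$ belongs to the free streaming class $\FS(\kappa)$ if $|F|\le\kappa T^{-9/10}$ and, for every curve $X$ and every $s\ge0$,
\[
\int_{|t|\ge s}|F(t,X(t))|\,dt\le\kappa(1+s)^{-9/10}.
\]
\end{Definition}

\begin{Lemma}\label{Ldisp}
Fix $t$. Suppose that all characteristics of a pair satisfy
\begin{equation}\label{var}
|V(t')-V(s)|\le(1+|s|)^{-9/10}
\end{equation}
for $t'$ between $0$ and $t$ and $s$ between $0$ and $t'$, as is the case if $F\in\FS(1)$. Then
\[
\rho(t,x)\le CMT^{-27/10},\quad I_1\le C\Delta_0\Lambda^{-1},\quad I_2\le C\Delta_0\Lambda^{-2},\quad I_{9/4}\le CM\Lambda^{-9/4}.
\]
\end{Lemma}
\prf By (\ref{var}), $|X(s)-sV(s)|\le C(1+|s|)^{1/10}$. So the momenta present at $(t,x)$ fill a volume at most $CT^{-27/10}$, which bounds $\rho$. We claim that
\[
m\{d\le l\}\le\min\big(Q,CM(l/T)^{8/3}\big).
\]
For $l\le T^{1/10}$ or $T\le2$ this follows from the bound on $\rho$, and for $l\ge T$ from $Q\le CM$. Otherwise choose $s$ between $0$ and $t$ with $(1+|s|)^{9/10}=T/l$. If $d\le l$, then $V(t)$, and hence $V(s)$, lies within $Cl/T$ of $x/t$. At time $s$ these particles therefore fill a phase space volume at most $C(l/T)^3(1+|s|)^{3/10}=C(l/T)^{8/3}$. This proves the claim.

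Integration in $l$ gives $I_s\le CQ^{1-3s/8}M^{3s/8}T^{-s}$ for $s=1,2,9/4$. Outside $\cI$ we use $I_s\le CQ\Lambda^{-s}$. \prfe

\begin{Lemma}\label{Linv}
Let $(f,F)$ be a pair with $F\in\FS(\kappa)$, $\kappa\le1$. Then $|\Phi|\le C\Delta_0/T$, and along every curve $X$
\[
\int_{|t|\ge s}|\Phi(t,X(t))|\,dt\le\frac{C\Delta_0}{1+s}.
\]
If $|X(0)|\le R$, then also $\int T|\Phi_2(t,X(t))|\,dt\le C\kappa\Delta_0$.
\end{Lemma}
\prf By (\ref{basic}) and lemma \ref{Ldisp} only the integrals of $\Phi_2$ need attention. We estimate $\iint d^{-1}|\dot V(\tau)|\,dm\,dt$ over a dyadic range of $T$. Let $c>0$ be small, and consider first the points $(t,z)$ with $1+|\tau|\ge cT$. Those with $d\le T^{1/2}$ contribute at most $CT\cdot\kappa T^{-9/10}\cdot T^{1/2}\sup I_2$. Those with $d\ge T^{1/2}$ contribute at most $CT^{-1/2}Q\kappa T^{-9/10}$, because $d\tau\approx dt$. Both bounds are at most $C\kappa\Delta_0T^{-7/5}$.

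At the remaining points $r\ge T/2$, so they contribute at most $CQ\kappa/T$. If $|X(0)|\le R$, the curve stays in $\cI$ and by (\ref{tau}) there are no such points. Summing over the dyadic ranges gives the lemma. \prfe

For $r_0>0$ put $I_3'=\int\max(d,r_0)^{-3}dm$. If $r_0\le1$, then
\begin{equation}\label{I3}
I_3'\le C\|\rho(t)\|_\infty\log(2T/r_0)+CQT^{-3}\ \text{ in }\cI,\qquad I_3'\le CQ\Lambda^{-3}\ \text{ outside }\cI.
\end{equation}
The next lemma is proved in the appendix.

\begin{Lemma}\label{Ldiff}
Let $(f,F)$ and $(\tilde f,\tilde F)$ be pairs with the same labels and the same measure $m$. Fix $(t,x)$ and $0<r_0\le1$. Suppose that for every label, between the two retarded times,
\[
|X-\tilde X|\le h_0,\qquad|V-\tilde V|\le h_1,\qquad|\dot V-\dot{\tilde V}|\le h_2,
\]
and that $|F|,|\tilde F|\le A_0$ and $|DF|\le A_1$ on the respective characteristics. Then
\begin{align*}
|\Phi-\tilde\Phi|(t,x)\le C\Big\{&r_0\sup_{|s-t|\le1}\|(f-\tilde f)(s)\|_\infty+h_0I_3'+(h_1+A_0h_0)I_2\\
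&+\big(h_2+A_0h_1+(A_1+A_0^2)h_0\big)I_1\Big\}.
\end{align*}
Each $I$ is summed over the two pairs, $C$ depends only on $\beta$, and the first term is absent outside $\cI$.
\end{Lemma}

Comparing a pair with its space-time translates, we obtain almost everywhere
\begin{equation}\label{DPhi}
|D\Phi|\le C\Big\{r_0\sup_{|s-t|\le1}\|Df(s)\|_\infty+I_3'+A_0I_2+(A_1+A_0^2)I_1\Big\}.
\end{equation}
Again the first term is absent outside $\cI$. The first two terms come only from $\Phi_1$.

\begin{Lemma}\label{Llip}
There is $\varepsilon_0=\varepsilon_0(\beta)>0$ with the following property. Let $(f,F)$ be a pair such that $F\in\FS(1)$, $\sup I_1\le\varepsilon_0$,
\begin{equation}\label{lip}
|DF|\le L(R+|t-|x||)^{-5/2},
\end{equation}
and $f(t_1)$ is $C^1$ with $\|\nabla f(t_1)\|_\infty\le KM$ for some $t_1$. Then, with constants depending also on $t_1$:

(i) $\|\nabla_{t,x,p}f(t)\|_\infty\le Ce^{C\sqrt L}KMT^C$;

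(ii) $\Phi$ satisfies (\ref{lip}) with $L$ replaced by $CM\big(\log(2+K)+\sqrt L\big)+L/2$;

(iii) if $\Phi=F$, then $(f,F)$ is a $\beta$-solution of \ret.
\end{Lemma}
\prf (i) The variation of position and momentum between neighbouring characteristics satisfies $|\delta\dot X|\le C|\delta P|$ and $|\delta\dot P|\le CLT^{-5/2}|\delta X|+C|F||\delta P|$. Let $w=\sqrt L\,T^{-5/4}+T^{-1}$. The logarithmic derivative of $w|\delta X|+|\delta P|$ is at most $C(w+|F|)$ in modulus. Integration from $t_1$ to $t$ bounds $\nabla_{x,p}f$, and (\ref{vl}) then bounds $\partial_tf$.

(ii) Use (\ref{DPhi}) with $r_0=e^{-C\sqrt L}T^{-C-3}/(2+K)$. By (i), (\ref{I3}) and lemma \ref{Ldisp}, the first two terms are at most $CM(\log(2+K)+\sqrt L)\Lambda^{-5/2}$. Since $A_0\le CU^{-9/10}$, the terms containing $A_0$ are at most $CMU^{-14/5}$. Finally (\ref{tau}) gives $CA_1I_1\le C(\beta)\varepsilon_0L(R+|t-|x||)^{-5/2}$, and we take $\varepsilon_0$ small.

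(iii) The part of $\Phi_1$ with $r\gtrsim r_0$, defined by a smooth cutoff, is $C^1$. The rest has local Lipschitz constant $O(r_0)$ by (\ref{near}) below. Hence $\Phi_1\in C^1$, and $D\Phi_1$ is bounded by the proof of (ii).

Keep the characteristics fixed, and let $\mathcal SH$ be (\ref{P2}) with $\dot V$ replaced by $\cA(V)H(\tau,X(\tau))$. Differentiation under the integral shows that $\mathcal S$ preserves the space of $C^1$ fields with bounded derivatives. For small $\varepsilon_0$,
\[
\|\mathcal SH\|_\infty\le\tfrac12\|H\|_\infty,\qquad\|D\mathcal SH\|_\infty\le\tfrac12\|DH\|_\infty+C\Delta_0\|H\|_\infty.
\]
Since $F=\Phi_1+\mathcal SF$, we have $F=\sum_k\mathcal S^k\Phi_1$, and the series converges in $C^1$. So $F$, and therefore $f$, is $C^1$. \prfe

\section{Estimates on the retarded field and uniqueness}\label{S3}

\begin{Proposition}\label{Pdec}
If $\Delta_0$ is small, every $\beta$-solution of \ret\ with $f(0)=\fin$ satisfies (\ref{var}) for all times, and (\ref{e1}).
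\end{Proposition}
\prf From $\rho\le CM$ and $Q\le CM$ we get $I_1+I_2\le C\Delta_0$ at all times. Since $F=\Phi$ is bounded, (\ref{basic}) gives $\|F\|_\infty\le C\Delta_0$.

Suppose that (\ref{var}) holds between $0$ and $t$. On this interval lemma \ref{Ldisp} applies, and $|F|\le C\Delta_0/T$ by (\ref{basic}). Along a characteristic, (\ref{total}) and the bounds $|\dot r|\le C$, $|\dot n|\le C/r$ give
\[
\dot V=\frac d{dt}\int\frac\Psi r\,dm+O\big(I_2+|\dot V|I_1\big)=\frac d{dt}\int\frac\Psi r\,dm+O(\Delta_0T^{-2}).
\]
(As $I_2$ is bounded, almost no other characteristic meets the given one.) The integral is $O(\Delta_0/T)$, so $|V(t')-V(s)|\le C\Delta_0/(1+|s|)$. This improves (\ref{var}), which therefore holds for all times by continuity.

Now $|F|\le C\Delta_0/\Lambda$ everywhere. Inserting this in (\ref{basic}) and using (\ref{tau}), we get $|F|\le C\Delta_0T^{-2}$ in $\cI$. A second insertion gives (\ref{e1}). \prfe

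The last paragraph of this proof needs no smallness. It gives (\ref{e1}), with a constant depending on $\Delta_0$, for every $\beta$-solution with $F\in\FS(1)$.

\begin{Proposition}\label{Pder}
A $\beta$-solution as in lemma \ref{Llip}(iii) satisfies (\ref{e2}), with $C_*$ depending on $R$, $\beta$, $L$ and an upper bound for $\Delta_1=\|f(0)\|_{C^1}$.
\end{Proposition}
\prf We write $\lesssim$ for inequalities with such constants, and $T^{k+}$ for $T^k$ times a power of $\log(1+T)$. By (\ref{e1}), $|\dot V|\lesssim T^{-2}$. Hence $Y=X-tV$ is $O(T^{0+})$ and $\rho\lesssim\Delta_1T^{-3+}$. Then (\ref{DPhi}), with $r_0$ a large negative power of $T$, gives in $\cI$
\[
|DF|\lesssim\Delta_1T^{-3+},\qquad|D\Phi_2|\lesssim\Delta_1T^{-4+}.
\]
It remains to remove the logarithm from $D\Phi_1$.

The variational equations give $|\delta\dot V|\lesssim T^{-3+}|\delta Y|+T^{-2+}|\delta V|$ and $\delta\dot Y=-t\,\delta\dot V$. By the Gronwall lemma $|\delta V|+T^{-1/2}|\delta Y|$ is bounded, and then $|\delta Y|\lesssim T^{0+}$. The determinant of the flow in the variables $(Y,V)$ is bounded below, so the inverse flow also has derivatives $O(T^{0+})$. Thus the charge density $g(t,Y,v)$ in these variables satisfies $|\nabla g|\lesssim\Delta_1T^{0+}$ and is supported in $|Y|\lesssim T^{0+}$. This has two consequences.

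First, for smooth $\psi$ we have $\int\psi(\widehat p)f\,dp=|t|^{-3}\int(\psi g)(t,Y,(x-Y)/t)\,dY$. Its $x$-derivatives are $O(\Delta_1T^{-4+})$ for $|t|\ge1$, and by (\ref{vl}) so is its $t$-derivative.

Second, $G_t(v)=\int g\,dY$ satisfies $|\nabla G_t|\lesssim\Delta_1T^{0+}$ and
\[
|\partial_tG_t|=\Big|\partial_v\cdot\int\cA(v)F(t,Y+tv)\,g\,dY\Big|\lesssim\Delta_1T^{-2+}.
\]
So $G_t$ has limits $G_\pm$ as $t\to\pm\infty$, and their $C^{1/2}$ norms are $O(\Delta_1)$. These are the densities of the limiting velocities $V_\pm$.

Let $(t,x)\in\cI$ with $\pm t$ large, and split $\Phi_1$ by a smooth cutoff at $r\approx r_0=T^{1/2}$. By (\ref{near}) and the first consequence, the derivative of the near part is $O(\Delta_1T^{-7/2+})$.

The far part is $\int H(y,W)\,dm$, where $|\partial_y^i\partial_W^kH|\lesssim\max(|y|,r_0)^{-2-i}$. The derivative of its integrand is $\partial_yH(y,W)\nu+O(T^{-2}d^{-2})$, where $\nu$ is a coordinate vector or $-W$. We have $\pm\tau\approx T$, so $y=x-tV_\pm+O(T^{0+})$ and $W=V_\pm+O(1/T)$. Up to an error $O(\Delta_1T^{-7/2+})$, the derivative of the far part is therefore
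\[
|t|^{-3}\int_{|y|\le2|t|}G_\pm(v)\,\partial_yH(y,v)\nu(v)\Big|_{v=(x-y)/t}\,dy.
\]
Replacing $v$ by $x/t$ changes the integral by at most $C_*\Delta_1\int_{|y|\le2|t|}(|y|/T)^{1/2}|y|^{-3}dy\lesssim\Delta_1$. After this replacement it is $O(\Delta_1)$ by the divergence theorem. Hence $|DF|\lesssim\Delta_1T^{-3}$ in $\cI$. Outside $\cI$ we use (\ref{DPhi}) with $A_0\lesssim U^{-2}$ and $A_1\lesssim U^{-3}$. \prfe

\begin{Proposition}\label{Puniq}
Let $(f,F)$ be a $\beta$-solution as in lemma \ref{Llip}(iii), with $t_1=0$, $M=\|\fin\|_\infty$ and $L\le C\mu$. If $\mu$ is small, the uniqueness statements of theorem \ref{T1}(b) hold.
\end{Proposition}
\prf Let $(\tilde f,\tilde F)$ be another $\beta$-solution of \ret\ with the same datum. By proposition \ref{Pdec} both fields are $O(MT^{-2})$ in $\cI$, so $\delta=\sup_\cI T^{5/4}|F-\tilde F|$ is finite. Characteristics with the same initial point satisfy
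\[
|\dot V-\dot{\tilde V}|\le\delta T^{-5/4}+C\mu T^{-5/2}|X-\tilde X|+CMT^{-2}|V-\tilde V|.
\]
By the Gronwall lemma,
\[
|V-\tilde V|\le C\delta,\qquad|X-\tilde X|\le C\delta T,\qquad|\dot V-\dot{\tilde V}|\le C\delta T^{-5/4}.
\]
The difference $f-\tilde f$ solves the Vlasov equation of $\tilde F$ with a source bounded by $|F-\tilde F||\partial_pf|$. So lemma \ref{Llip}(i) gives $\|(f-\tilde f)(t)\|_\infty\le C\delta\Delta_1T^C$.

We apply lemma \ref{Ldiff} in $\cI$ with $r_0=(M/\Delta_1)T^{-C-2}$. By (\ref{I3}) and lemma \ref{Ldisp}, $I_3'\le C\mu T^{-5/2}$. The result is $|F-\tilde F|\le C\mu\delta T^{-3/2}$. Hence $\delta=0$, and so $f=\tilde f$ and $F=\tilde F$.

Now let $(\tilde f,\tilde F)$ be a $\beta$-solution of RVM with $\|\tilde F(s)\|_\infty=o(1/|s|)$ as $s\to-\infty$. Mollify it in $x$, and represent the mollified field at $(t,x)$ by Kirchhoff's formula with data at time $s$. For large $-s$ the sphere $|x-y|=t-s$ lies outside the support of the sources. By (\ref{mx}) the data term is then $O(|s|\,\|\tilde F(s)\|_\infty)$, which tends to zero. So $\tilde F$ satisfies (\ref{ret}), and the first part applies. \prfe

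\section{Proof of existence}\label{S4}

Let $M=\|\fin\|_\infty$, and let $\cK$ be the set of locally Lipschitz fields in $\FS(1/2)$ which satisfy (\ref{lip}). This set is convex, and compact for locally uniform convergence. Given $F\in\cK$, solve (\ref{vl}) with $f(0)=\fin$. As long as a characteristic has speed at most $a$, its momentum changes by at most $1/2$. So $|p|\le R+1/2<\beta$ for all times, and $(f,F)$ is a pair. Denote its retarded field by $\Phi(F)$.

If $\Delta_0$ is small, lemmas \ref{Ldisp} and \ref{Linv} give $\sup I_1\le\varepsilon_0$ and $\Phi(F)\in\FS(1/2)$. By lemma \ref{Llip}(ii), $\Phi(F)$ satisfies (\ref{lip}) if $L=C(\mu+M^2)$ with $C$ large. Thus $\Phi$ maps $\cK$ into itself.

If $F_k\to F$ in $\cK$, the characteristics and their accelerations converge locally uniformly. So the integrands in (\ref{P1}), (\ref{P2}) converge for almost every label. They are uniformly integrable because $I_{9/4}$ is bounded. Hence $\Phi$ is continuous, and the Schauder-Tychonoff theorem gives a fixed point. By lemma \ref{Llip}(iii) it is a $\beta$-solution.

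Since $\mu\le C\Delta_1$, and $L\le C\mu$ for small $\mu$, propositions \ref{Pdec}--\ref{Puniq} complete the proof of theorem \ref{T1}. Finally, on $t=v-r$, $|x|=r$ with $v$ bounded, (\ref{e1}) gives $|F|=O(r^{-2})$, which proves (\ref{nirc}).

\section{Proof of non-uniqueness}\label{S5}

We first describe the idea. Two small beams of charge $q$ pass each other at distance $2b$ and are deflected by an angle of order $q/b$. At a large distance $\ell$ this changes the field by $q^2/(b\ell^2)$ for a time of order $\ell$. It thus displaces other particles by $q^2/b$, whatever the value of $\ell$. If about $\lambda/q^2$ such encounters take place simultaneously and far apart, the displacements add up. At late times the beams then move as if their distance had been $2(b+\lambda/b)$. The values $b=1$ and $b=\lambda$ cannot be told apart.

In this section $\beta=1$, so $a=1/\sqrt2$. The encounters occur at time $0$ and the datum is prescribed at a later time $t_1$. The parameters are chosen in the order
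\[
\lambda\text{ large},\qquad\zeta=\lambda^{-4},\qquad\eta\text{ small},\qquad q\text{ small},\qquad\ell\text{ large}.
\]
The constant $C_0$ and those implied by $O(\cdot)$ are absolute. The constant $C$ may depend on $\lambda,\eta$, and $C_*$ on $\lambda,\eta,q$. The symbol $o(1)$ refers to $\ell\to\infty$ and is uniform in everything else.

\subsection*{Step 1: The data}

Let $e_1,e_2,e_3$ be the coordinate vectors and $\kappa_0>0$ the absolute constant defined in (\ref{k0}). Put
\[
N=1+\Big\lfloor\frac\lambda{\kappa_0q^2}\Big\rfloor,\quad c_j=j\ell e_3\ (1\le j\le N),\quad v_\pm=\pm\tfrac12e_2,\quad t_0=\frac\ell{10},\quad t_1=10N\ell.
\]
Fix a radial function $0\le\phi\in C_0^\infty(\{|x|<1/2\})$ with integral one. The labels are $z=(j,\sigma,x,v)$ with $\sigma=\pm$, and
\[
dm=q\,\phi(x)\,\eta^{-3}\phi\big((v-v_\sigma)/\eta\big)\,dx\,dv.
\]
The labels with given $j$ form a \textit{cluster}, and those with given $(j,\sigma)$ a \textit{beam}. Let $F^0$ be the retarded field of the straight lines $c_j+x+tv$. It is smooth, being a sum of convolutions with $\phi$. Put
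\[
a^0(t)=a^0_{j,v}(t)=\cA(v)F^0(t,c_j+tv).
\]
Given vectors $\theta=(\theta_{j\sigma})$ with $|\theta_{j\sigma}|\le3\lambda$, we prescribe
\begin{equation}\label{data}
V(t_1,z)=v,\qquad X(t_1,z)=c_j+x+\theta_{j\sigma}+t_1v-\int_0^{t_1}t\,a^0(t)\,dt.
\end{equation}
This defines a density $f^\theta\in C_0^\infty$, whose $C^1$ norm is bounded uniformly in $\theta$. On each beam the map (\ref{data}) is a shear, so the phase space density of a beam is at most $C_0q\eta^{-3}$.

\subsection*{Step 2: The fixed point problem}

Let $\Gamma_{j\sigma}$ be the set of $C^1$ curves on $[t_0,t_1]$ such that, for some $v$ with $|v-v_\sigma|\le\eta$,
\[
|X(t)-c_j-tv|\le\ell^{1/7},\qquad|\dot X(t)-v|\le\ell^{-6/7}.
\]
For a field $H$ put $\Xi_X(H)=\int_{t_0}^{t_1}t\,\cA(\dot X)H(t,X)\,dt$, and write $\Xi_{j\sigma}$ when $X=c_j+tv_\sigma$. For $\varrho>0$ define the seminorm
\[
\|H\|_*=\max_{j,\sigma}\,\max\Big(\frac{|\Xi_{j\sigma}(H)|}\varrho,\ \sup_{X\in\Gamma_{j\sigma}}\frac{|\Xi_X(H)-\Xi_{j\sigma}(H)|}\zeta\Big).
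\]
Let $\cK$ be the set of locally Lipschitz fields $F\in\FS(q^{1/2})$ such that
\begin{gather}
\|F-F^0\|_*\le1,\label{K1}\\
\int_0^{t_0}t\,|F-F^0|(t,X(t))\,dt\le q^{1/2}\quad\text{for all curves with }\min_j|X(0)-c_j|\le\lambda^2,\label{K2}
\end{gather}
and such that (\ref{lip}) holds with $R=(N+1)\ell$ and a large $L$. This set is convex and compact. We run the construction twice.

\smallskip
\noindent\textit{Case I.} Here $\varrho=2\lambda$ and $\theta_{j\sigma}=\sigma e_1-\Xi_{j\sigma}(F-F^0)$.

\noindent\textit{Case II.} Here $\varrho=\lambda/2$, and $\theta$ is fixed with $\theta_{j\sigma}=\sigma\lambda e_1+O(1)$.
\smallskip

\noindent In both cases put $b_{j\sigma}=\theta_{j\sigma}+\Xi_{j\sigma}(F-F^0)$, so that $|b_{j\sigma}|\le2\lambda$. For $F\in\cK$ let $f$ solve (\ref{vl}) with $f(t_1)=f^\theta$, and let $\Phi$ be the retarded field of $(f,F)$. Velocities change by at most $q^{1/2}$, so all speeds are less than $a$.

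\begin{Lemma}\label{Lpos}
For $F\in\cK$ every characteristic satisfies
\begin{equation}\label{pos}
|X(0,z)-c_j-x-b_{j\sigma}|\le2\zeta.
\end{equation}
Moreover $\Phi$ and $F^0$ belong to $\FS(q^{1/2}/2)$, $\sup I_1\le\varepsilon_0$, and (\ref{K2}) holds for $\Phi$.
\end{Lemma}
\prf We begin with $F^0$. Lemmas \ref{Ldisp} and \ref{Linv} apply to each cluster, with centre $c_j$, radius $\lambda^2$ and $M,\Delta_0\le Cq$. For $|t|\le t_0$ any curve stays at distance at least $\ell/4$ from all clusters but one. These distant clusters contribute at most $C_*/\ell$ to $I_1$, to the field, and to its integral over $|t|\le t_0$. Hence $I_1$ and the field are at most $Cq/T+C_*/(\ell+T)$, and the integral of the field over $|t|\ge s$ is at most $Cq/(1+s)+C_*/(\ell+s)$. So $F^0\in\FS(q^{1/2}/2)$ and $I_1\le\varepsilon_0$. The same argument applies to $\Phi$ once (\ref{pos}) is known.

For $0\le s\le t_1$, (\ref{data}) gives
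\begin{equation}\label{Y}
X(s)-sV(s)-c_j-x-\theta_{j\sigma}=\int_s^{t_1}t(\dot V-a^0)\,dt-\int_0^st\,a^0\,dt.
\end{equation}
Since $F,F^0\in\FS(q^{1/2})$, we have
\[
|V(s)-v|\le q^{1/2}(1+s)^{-9/10},\qquad\int_0^st(|\dot V|+|a^0|)\,dt\le C_0q^{1/2}(1+s)^{1/10}.
\]
It follows that $X\in\Gamma_{j\sigma}$. For every curve in $\Gamma_{j\sigma}$, (\ref{H}) and lemma \ref{Ldisp} give
\begin{equation}\label{line}
\Big|\Xi_X(F^0)-\int_{t_0}^{t_1}t\,a^0\,dt\Big|\le C_*\ell^{2+1/28-9/4}=o(1).
\end{equation}
By (\ref{K1}), the part of the first integral in (\ref{Y}) over $[t_0,t_1]$ therefore differs from $\Xi_{j\sigma}(F-F^0)$ by at most $\zeta+o(1)$.

Suppose now that $|X(t)-c_j-tv|\le4\lambda T^{1/7}$ on $[s,t_0]$. This piece of $X$ extends to a curve allowed in (\ref{K2}), so in $\int_s^{t_0}t|\dot V-a^0|\,dt$ we may replace $F$ by $F^0$ at the cost $q^{1/2}$. In what is left, cluster $j$ contributes at most $Cq\int T^{1+1/28-9/4}dt\le Cq$ by (\ref{H}). A cluster $k\ne j$ is at distance at least $\ell|j-k|/2$ and contributes at most $C_0q(j-k)^{-2}$. Thus (\ref{Y}) gives
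\[
|X(s)-c_j-x-b_{j\sigma}-sv|\le\zeta+o(1)+C_0q^{1/2}(1+s)^{1/10}.
\]
This holds at $s=t_0$ and improves our supposition. By continuity it holds down to $s=0$, which proves (\ref{pos}).

To prove (\ref{K2}) for $\Phi$, let $|X(0)-c_j|\le\lambda^2$. The velocity fields of the clusters $k\ne j$, in $\Phi$ and in $F^0$, contribute $O(q)$ as above. Their retarded times are less than $-t_0$, so their acceleration fields contribute at most $C_*\ell^{-9/10}$. The acceleration field of cluster $j$ contributes at most $Cq$ by lemma \ref{Linv}.

In the velocity field of cluster $j$, the arguments $y$ and $W$ differ from those of the corresponding straight line by at most $CT^{1/10}$ and $CT^{-9/10}$. This is trivial for $T\le C$, and for larger $T$ we have $\tau\approx T$. By (\ref{H}) the contribution is at most $Cq$. \prfe

The condition (\ref{K1}) need not hold for $\Phi$, so we enforce it. Let $0\le\omega\le1$ be a smooth function of $(t,x)$ with compact support in $\{t>t_0/2\}$, equal to $1$ on $[t_0,t_1]\times\{|x|\le2t_1\}$. Define
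\[
\mathcal T(F)=\Phi-(1-\vartheta)\,\omega\,(\Phi-F^0),\qquad\vartheta=\frac1{\max(1,\|\Phi-F^0\|_*)}.
\]
Then $\|\mathcal T(F)-F^0\|_*\le1$. At each point $\mathcal T(F)$ is a convex combination of $\Phi$ and $F^0$. So by lemma \ref{Lpos} it lies in $\FS(q^{1/2})$ and satisfies (\ref{K2}). By lemma \ref{Llip}(ii), applied to $\Phi$ and to $F^0$, it satisfies (\ref{lip}) with constant $C'(1+\sqrt L)+L/2$, where $C'$ does not depend on $L$. For large $L$ the set $\cK$ thus contains $F^0$ and is mapped into itself. The map $\mathcal T$ is continuous as in section \ref{S4}.

From now on $F$ is a fixed point of $\mathcal T$. Then $F=\Phi$ for $t\le t_0/2$. We shall prove that $\|\Phi-F^0\|_*<1$, so that $F=\Phi$ everywhere.

\subsection*{Step 3: The action of the distant clusters}

Given $v$, define $t_*>0$ by $t_*=|\pm e_3+t_*v|$, and let $n_*=(\pm e_3+t_*v)/t_*$. Put
\[
\cL^\pm(v,W)=\int_0^{t_*}t\,\cA(v)\,\cC\big(\pm e_3+t(v-W),W\big)\,dt-\Psi(n_*,v,W).
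\]
For $t\le t_*$ we have $|\pm e_3+tv|\ge t$, so the first argument of $\cC$ does not vanish. Hence $\cL^\pm$ is smooth for $|v|,|W|\le a$. Write $\cL_{jk}=\cL^{\mathrm{sign}(j-k)}$. For a label $z'=(k,\sigma',x',v')$ let $X'$ be its characteristic and $w'$ its limiting velocity as $t\to-\infty$.

\begin{Lemma}\label{Lfar}
For $X\in\Gamma_{j\sigma}$ with parameter $v$,
\[
\Xi_X(\Phi-F^0)=\sum_{k\ne j}\int_{\text{cluster }k}\big[\cL_{jk}(v,w')-\cL_{jk}(v,v')\big]\,dm(z')+O(q)+o(1).
\]
\end{Lemma}
\prf By (\ref{line}) we may evaluate $F^0$ on the line $c_j+tv$. There the label $z'$ contributes $\cC(\tilde y,v')$, with $\tilde y=c_j-c_k-x'+t(v-v')$.

Let $\tau(t)$ be the retarded time of $z'$ along $X$. We have $|\tau|\le C_*\ell$. Moreover $X'(\tau)$ is within $\ell^{1/7}$ of $c_k+\tau v'$ for $\tau\ge0$, and within $\ell^{1/7}$ of $c_k+\tau w'$ for $\tau\le0$. If $k=j$, then $\tau\approx t$. If $k\ne j$, let $t_{jk}=\ell|j-k|t_*$, which lies in $[2t_0,t_1/2]$. Then $\tau(t_{jk})=O(\ell^{1/7})$ and $d\tau/dt\approx1$. We distinguish three ranges.

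\textit{Range $\tau\ge\ell^{1/2}$.} Here $|W-v'|\le\ell^{-9/20}$ and $|y-\tilde y|\le C_*\ell^{11/20}$. By (\ref{H}) and lemma \ref{Ldisp}, the velocity field cancels against $F^0$ with a total error at most $C_*\ell^{2+11/80-9/4}=o(1)$.

\textit{Range $\tau\le-\ell^{1/2}$.} Here $|W-w'|\le\ell^{-9/20}$ and $|y-(c_j-c_k+t(v-w'))|\le C_*\ell^{11/20}$. Also $|y|$ and $|\tilde y|$ are at least $\ell/C_0$. Up to $o(1)$, the velocity field minus $F^0$ gives
\[
\int_{t_0}^{t_{jk}}t\,\cA(v)\big[\cC(c_j-c_k+t(v-w'),w')-\cC(c_j-c_k+t(v-v'),v')\big]\,dt.
\]
Replacing $t_0$ by $0$ costs $O((j-k)^{-2})$, hence $O(q)$ after integration over all labels. The resulting integral is invariant under scaling, and it is the difference of the first terms of $\cL_{jk}(v,w')$ and $\cL_{jk}(v,v')$.

In these two ranges the acceleration field is negligible. Where $d\le\ell^{3/4}$ we have $\tau\ge t_0/2$, and the contribution is at most $C_*\ell^2\ell^{-9/10}\ell^{3/4}\sup_{t\ge t_0}I_2\le C_*\ell^{-3/20}$. Where $d\ge\ell^{3/4}$ we have $t/r\le C_*\ell^{1/4}$, while the total variation of $W$ is at most $\ell^{-9/20}$.

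\textit{Range $|\tau|\le\ell^{1/2}$.} This is an interval of length $O(\ell^{1/2})$ around $t_{jk}$, on which $|y|$ and $|\tilde y|$ are at least $\ell/C_0$. So the velocity field and $F^0$ contribute $o(1)$. Also $t/r=1+o(1)$, $n=n_*+o(1)$ and $\dot X=v+o(1)$. The velocity $W$ has total variation at most $1$, and passes from $w'+o(1)$ to $v'+o(1)$. By (\ref{total}) the acceleration field contributes $\Psi(n_*,v,v')-\Psi(n_*,v,w')+o(1)$. \prfe

The following computation is carried out in the appendix.

\begin{Lemma}\label{Lker}
There are numbers $L_0>L_1$ such that, for both signs,
\[
\partial_W\cL^\pm(v_\sigma,v_\sigma)e_1=L_0e_1,\qquad\partial_W\cL^\pm(v_\sigma,v_{-\sigma})e_1=L_1e_1.
\]
\end{Lemma}

We can now define $\kappa_0$. By the symmetries of $\phi$ and $\cC$,
\[
\iiint\cA(v_\sigma)\,\cC(2\sigma e_1+x'-x''+\sigma te_2,v_{-\sigma})\,\phi(x')\phi(x'')\,dx'dx''dt=\sigma k_0e_1,
\]
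where $t$ runs over $\R$. Here $k_0>0$, because the first component of the integrand has the sign $\sigma$. We set
\begin{equation}\label{k0}
\kappa_0=k_0(L_0-L_1)>0.
\end{equation}

\subsection*{Step 4: The deflections}

Let $z'$ belong to cluster $k$. In $w'-v'=-\int_{-\infty}^{t_1}\dot V'dt$ the times $|t|\ge t_0/2$ contribute $o(1)$. At the other times $F=\Phi$, and the other clusters contribute $o(1)$. So lemma \ref{Linv} gives $|w'-v'|\le Cq$.

By the same lemma, the acceleration field of cluster $k$ contributes at most $Cq^{3/2}$, and its field at times $|t|\ge T_0$ at most $Cq/T_0$. In its velocity field we may replace all velocities by their labels, and $y$ by $X'(t)-X''(t)$, where $z''$ is the source. The error is at most $Cq^{3/2}$, since $|y-X'(t)+X''(t)|\le q^{1/2}r$. We fix $T_0=T_0(\lambda,\eta)\ge1/\eta$ large and then take $q$ small. This gives
\[
w'-v'=-\int_{-T_0}^{T_0}\int_{\text{cluster }k}\cA(v')\,\cC(X'-X'',v'')\,dm(z'')\,dt+O(\eta q).
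\]
Insert this in lemma \ref{Lfar}. The quadratic term in the Taylor expansion of $\cL_{jk}$ is at most $CNq^3\le Cq$, and $Nq^2=O(\lambda)$. Therefore
\begin{gather}
\Xi_X(\Phi-F^0)=-q^2\sum_{k\ne j}G_{jk}(v)+O(\lambda\eta),\label{Xi}\\
G_{jk}(v)=q^{-2}\int_{-T_0}^{T_0}\iint J_v(X'-X'',v',v'')\,dm(z')\,dm(z'')\,dt.\nonumber
\end{gather}
Both labels run over cluster $k$, and $J_v(y,v',v'')=\partial_W\cL_{jk}(v,v')\cA(v')\cC(y,v'')$ is odd and homogeneous of degree $-2$ in $y$. For $|t|\le T_0$ and small $q$, (\ref{pos}) gives
\begin{equation}\label{ideal}
|X'(t)-c_k-b_{k\sigma'}-x'-tv'|\le3\zeta,\qquad|X'-tV'-c_k-b_{k\sigma'}|\le1.
\end{equation}

\textit{Labels in the same beam.} By (\ref{ideal}) the spatial density of a beam is at most $C_0q\eta^{-3}\min(\eta^3,|t|^{-3})$, and its charge is $q$. So for this beam $I_s\le C_0q(1+\eta|t|)^{-s}$ when $s=2,9/4$. The same holds for the straight lines in (\ref{ideal}).

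The integral of $J_v(X'-X'',v_{\sigma'},v_{\sigma'})$ vanishes, as one sees by exchanging $z'$ and $z''$. After this term is subtracted, the kernel and its $y$-gradient are $O(\eta)$ on $|y|=1$. By (\ref{H}) we may then replace $X'-X''$ by $x'-x''+t(v'-v'')$, with an error at most
\[
C_0\eta\,\zeta^{1/4}\int(1+\eta|t|)^{-9/4}dt\le C_0\zeta^{1/4}.
\]
The new integral vanishes, by the substitution $(x',x'',t)\mapsto-(x',x'',t)$. The same argument applies to $\partial_vJ_v$. So these labels contribute $O(\zeta^{1/4})=O(1/\lambda)$ to $G_{jk}$ and to $\partial_vG_{jk}$.

\textit{Labels in different beams.} Let $b=b_{k+}-b_{k-}$, and let $b_\perp$ be its part orthogonal to $e_2$. In case I we have $b=2e_1$, and in case II we have $|b_\perp|\ge\lambda/2$. For small $\eta$, (\ref{ideal}) gives $|X'-X''|\ge|b+te_2|/4$. So these labels contribute $O(1/|b_\perp|)$ to $G_{jk}$ and to $\partial_vG_{jk}$.

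In case I we can be more precise. Replace $v',v''$ by $v_\pm$, the characteristics by the lines $c_k\pm e_1+x+tv_\pm$, and $[-T_0,T_0]$ by $\R$. The error is $O(\zeta+\eta)$. By lemma \ref{Lker} the result, at $v=v_\sigma$, is
\[
k_0\big[\partial_W\cL_{jk}(v_\sigma,v_+)-\partial_W\cL_{jk}(v_\sigma,v_-)\big]e_1=\sigma\kappa_0e_1.
\]

\subsection*{Step 5: Conclusion}

In both cases $\partial_vG_{jk}=O(1)$. So (\ref{Xi}) gives, for all $X\in\Gamma_{j\sigma}$ and small $\eta$,
\[
|\Xi_X(\Phi-F^0)-\Xi_{j\sigma}(\Phi-F^0)|\le C_0\lambda\eta<\zeta.
\]
Moreover
\[
\Xi_{j\sigma}(\Phi-F^0)=-\sigma\lambda e_1+O(1)\ \text{ in case I},\qquad\Xi_{j\sigma}(\Phi-F^0)=O(1)\ \text{ in case II}.
\]
For large $\lambda$ this proves $\|\Phi-F^0\|_*<1$ in both cases. Hence $F=\Phi$, and by lemma \ref{Llip}(iii) we have a $1$-solution of \ret. It satisfies (\ref{e1}) and (\ref{e2}) with suitable constants, by proposition \ref{Pder} and the remark before it.

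Case I yields a solution $f^{\mathrm I}$ whose parameter is $\theta_{j\sigma}=\sigma\lambda e_1+O(1)$. We use this $\theta$ in case II and obtain a solution $f^{\mathrm{II}}$. Then
\[
f^{\mathrm I}(t_1)=f^{\mathrm{II}}(t_1)=f^\theta\in C_0^\infty.
\]
By (\ref{pos}), at time $0$ all particles of $f^{\mathrm I}$ lie within distance $2$ of the points $c_j$, while those of $f^{\mathrm{II}}$ are at distance at least $\lambda/4$ from them. So the two solutions differ.

Finally, \ret\ is invariant under
\[
(f,F)\mapsto\big(t_1^2f(t_1+t_1t,t_1x,p),\ t_1F(t_1+t_1t,t_1x)\big).
\]
The transformed solutions have the same datum at time zero, supported in $\{|x|\le1,\ |p|\le1\}$. Its $L^s$ norm is at most $C_*t_1^{2-3/s}$, which tends to zero as $\ell\to\infty$ when $s<3/2$. Theorem \ref{T2} is proved.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of lemma \ref{Ldiff}}

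Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The near part of $\Phi_1$, obtained by inserting $\chi(r/r_0)$, is
\begin{equation}\label{near}
\int\chi(|\xi|/r_0)\frac{d\xi}{|\xi|^2}\int k(\xi/|\xi|,\widehat p)\,f(t-|\xi|,x-\xi,p)\,dp
\end{equation}
with a smooth kernel $k$. It gives the first term of the estimate, and it vanishes outside $\cI$ when $r_0\le1$.

For the rest we compare the integrands label by label. Since speeds are at most $a$, the two retarded times differ by at most $Ch_0$. Also $|\ddot V|\le C(A_1+A_0^2)$. So the two values of $\xi=rn$, of $W$ and of $\dot V(\tau)$ differ respectively by at most
\[
Ch_0,\qquad h_1+CA_0h_0,\qquad h_2+C(A_1+A_0^2)h_0.
\]
The far kernel of $\Phi_1$ has $\xi$-derivative $O(\max(|\xi|,r_0)^{-3})$ and $W$-derivative $O(|\xi|^{-2})$. The kernel which multiplies $\dot V(\tau)$ in $\Phi_2$ is smooth and homogeneous of degree $-1$ in $\xi$. Join $\xi$ to $\tilde\xi$ by a path of length at most $C|\xi-\tilde\xi|$ outside the ball of radius $\min(|\xi|,|\tilde\xi|)$. The mean value theorem and integration in $m$ give the remaining terms. \prfe

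\subsection*{Proof of lemma \ref{Lker}}

Let $v=ue_2$ and $W=we_2+se_1$ with $u,w\in\{\pm1/2\}$, and let $\gamma=2/\sqrt3$. Then $t_*=\gamma$ and $n_*=\pm e_3/\gamma+v$. By reflection in $x_1$, the second and third components of $\cL^\pm$ are even in $s$. So we only need the first component, to first order in $s$.

For $y=\pm e_3+t(v-W)$, (\ref{P1}) gives $e=\gamma^{-2}Z^{-3/2}y+O(s^2)$, where $Z=\gamma^{-2}+t^2(u-w)^2$. The Lorentz force is $(1-v\cdot W)e+(v\cdot e)W$. To first order its first component is
\[
\gamma^{-2}Z^{-3/2}st\,\big[-(1-uw)+u(u-w)\big]=-\gamma^{-4}Z^{-3/2}st.
\]
The first component of $\cA(v)\cC$ is $1/\gamma$ times this. Next, $n_*\cdot W=uw$ and $n_*\cdot e_1=0$, so the first component of $\Psi$ is $-s/(\gamma(1-uw))$. Substituting $t=\gamma\alpha$ in the integral, we find
\[
\partial_W\cL^\pm(v,we_2)e_1=\gamma\Big[\frac1{\gamma^2(1-uw)}-\int_0^1\frac{\alpha^2\,d\alpha}{\big(1+\gamma^4(u-w)^2\alpha^2\big)^{3/2}}\Big]e_1.
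\]
For $w=u$ the bracket is $1-1/3=2/3$. For $w=-u$ it is less than $3/5$. Hence $L_0>L_1$. \prfe

\end{document}
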